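\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,a4wide}
\usepackage{hyperref}
\usepackage[all]{xy}

\title[Multipointed $d$-spaces, flows and length functions]{Comparing multipointed $d$-spaces and flows by length functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{55U35, 18G55, 55P99, 68Q85}
\keywords{directed homotopy, multipointed $d$-space, flow, globular complex, combinatorial model category, Moore path}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Pt}{\mathbb{P}^{top}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Rp}{\mathbb{R}_{>0}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\TOP}{\mathbf{TOP}}
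\newcommand{\CG}{\mathbf{CGTop}}
\newcommand{\Md}{\mathbf{MdTop}}
\newcommand{\MD}{\mathbf{MDTOP}}
\newcommand{\Flow}{\mathbf{Flow}}
\newcommand{\Ho}{\mathbf{Ho}}
\newcommand{\cell}{\mathbf{cell}}
\newcommand{\cof}{\mathbf{cof}}
\newcommand{\inj}{\mathbf{inj}}
\newcommand{\Glob}{\mathrm{Glob}}
\newcommand{\Globt}{\mathrm{Glob}^{top}}
\newcommand{\cat}{\mathit{cat}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\ov}{\overline}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\begin{abstract}
A theorem of P.~Gaucher says that multipointed $d$-spaces form a combinatorial model category, that its cellular objects are the globular complexes, and that the categorization functor identifies its homotopy category with that of flows. We give a short self-contained proof. The comparison goes through flows equipped with a continuous additive length function. A cellular flow with such a function has a realization whose space of execution paths is the product of the path space of the flow with the group of increasing homeomorphisms of $[0,1]$. This follows from the Arzel\`a--Ascoli theorem, and it is the only substantial topological step. The proof also produces a zigzag of two Quillen equivalences whose middle term is a slice of the category of flows.
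\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Globular complexes \cite{GG} model concurrent processes by spaces assembled from directed cells. Two larger categories are used to do homotopy theory with them. A \emph{multipointed $d$-space} \cite{mdtop}, adapted from Grandis' $d$-spaces \cite{Grandis}, is a space with distinguished points and distinguished paths between them. A \emph{flow} \cite{model3} has no underlying space. It retains only the states, the spaces of paths and a strictly associative composition. Dividing paths by reparametrization turns a multipointed $d$-space $X$ into a flow $\cat(X)$.

The main result of \cite{mdtop} has two parts. First, multipointed $d$-spaces carry a combinatorial model structure, right proper and simplicial, whose cellular objects are the globular complexes \cite[Section~3 and Theorem~6.5]{mdtop}. Second, $X\mapsto \cat(X^{cof})$ induces an equivalence with the homotopy category of flows \cite[Theorem~7.5]{mdtop}. Both parts are proved here, as Theorem~\ref{model} and Theorem~\ref{equivalence}. The second is the harder one, since $\cat$ is neither a left nor a right adjoint.

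The original proof of the second part rests on the long comparison of globular complexes and flows in \cite{model2}, some proofs of which were later repaired in \cite{leftproper}. Gaucher gave another proof in \cite{Moore1,Moore2}, and a variant allowing more reparametrizations in \cite{Moore3}. These go through Moore flows, which are semicategories enriched over enriched presheaves on a category of reparametrizations. That route needs a tensor product of such presheaves, their homotopy theory \cite{dgrtop}, a model structure on Moore flows, a Reedy calculation of the path spaces of a pushout, and a cofibrancy theorem for path spaces.

None of these is needed below. Let $\Lambda$ be the flow with one state whose paths are the positive real numbers, composed by addition. The Moore paths of a multipointed $d$-space $X$ form an ordinary flow $TX$, and their length is a map $TX\to\Lambda$. As a functor to the slice category $\Flow/\Lambda$, this construction has a left adjoint $L$, and $L$ takes globes to globes. For a cellular flow $A$ over $\Lambda$, we prove the formula
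\[
\boxed{\Pt LA\cong \P A\times\G}
\]
where $\G$ is the group of increasing homeomorphisms of $[0,1]$. Its proof treats all the cells at once, and never has to describe the topology of the path space of a pushout. As $\G$ and $\Rp$ are contractible, the comparison follows quickly. One obtains Quillen equivalences
\[
\Flow\longleftarrow \Flow/\Lambda\stackrel{L}{\longrightarrow}\Md ,
\]
so the existence of a zigzag of Quillen equivalences, first proved in \cite{Moore1,Moore2}, is recovered too.

Several ideas are borrowed. The model structure is obtained by Quillen's path object argument \cite{Quillen}. It was applied to multipointed $d$-spaces in \cite{six}, by way of bifibrations and accessible model structures, and we merely run it directly. The plan of building a right adjoint from Moore paths and studying the unit on cellular objects is that of \cite{Moore2}. Bounding the number of cells crossed by the paths of a compact family and then extracting subsequences also comes from \cite[Sections~5--7]{Moore2}. Parametrizing a directed path by an additive length is the idea of Raussen's naturalization \cite{Raussen}, of which \cite{Moore3} has a globular version. For a globular complex, a continuous choice of parametrizations was already constructed cell by cell in \cite{model2}, where the quotient by reparametrization is shown to be a trivial fibration. Our contribution is the adjunction with $\Flow/\Lambda$, whose unit supplies the parametrizations, and the direct proof of the boxed formula.

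\subsection*{Outline of the paper}

Section~\ref{spaces} lists the facts needed from general topology. Section~\ref{objects} defines the two categories and proves that they are locally presentable. Section~\ref{structure} builds both model structures by one argument. Section~\ref{timed} introduces the adjunction $L\dashv T$. Section~\ref{paths} proves the boxed formula, and Section~\ref{comparison} deduces the comparison.

\subsection*{Prerequisites}

We use textbook material on model categories \cite{Hovey,Hirschhorn} and locally presentable categories \cite{AR}, and the facts of Section~\ref{spaces}. No earlier result about flows, globular complexes or multipointed $d$-spaces is assumed.

\subsection*{Notations}

For a set of maps $I$, we write $\cell(I)$ for the transfinite composites of pushouts of maps of $I$, $\inj(I)$ for the maps with the right lifting property against $I$, and $\cof(I)$ for the maps with the left lifting property against $\inj(I)$. If $I$ is the set of generating cofibrations, an object $X$ is \emph{cellular} when $\varnothing\to X$ is in $\cell(I)$. The small object argument gives a natural trivial fibration $X^{cof}\to X$ with $X^{cof}$ cellular. Connected spaces are non-empty. The disk $\DD^0$ is a point and $\Sp^{-1}$ is empty. For paths $\gamma,\delta$ defined on $[0,1]$ with $\gamma(1)=\delta(0)$, and for $0<a<1$, the path $\gamma*_a\delta$ runs affinely through $\gamma$ on $[0,a]$ and through $\delta$ on $[a,1]$.

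\section{Facts about topological spaces}\label{spaces}

A space is \emph{$\Delta$-generated} if its topology is final for the continuous maps from the simplices $\Delta^n$. These spaces form the category $\Top$. No separation axiom is imposed.

\smallskip
\noindent\textbf{(T1)} The category $\Top$ is coreflective in all spaces, and the coreflection $k_\Delta$ changes neither the points nor the maps from simplices. Colimits are the usual ones. Limits and subspaces are always understood after applying $k_\Delta$. The category $\Top$ is cartesian closed \cite[Section~3]{Vogt}, with internal hom $\TOP(-,-)$, and it is locally presentable \cite[Corollary~3.7]{FR}.

Each object is a quotient of a sum of simplices. It is therefore the sum of its path components. For the same reason, and because a product of two simplices is $\Delta$-generated, finite products in $\Top$ agree with products of $k$-spaces, and the product with $[0,1]$, a disk or a simplex has the ordinary product topology.

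\smallskip
\noindent\textbf{(T2)} A map has the right lifting property against all the inclusions $\Sp^{n-1}\subset\DD^n$ if and only if it is a trivial Serre fibration, that is, a Serre fibration and a weak homotopy equivalence. If $(Z',Z)$ is a finite CW pair and $P\to Q$ is a Serre fibration, then
\[
\TOP(Z',P)\longrightarrow\TOP(Z,P)\times_{\TOP(Z,Q)}\TOP(Z',Q)
\]
is a Serre fibration. It is trivial when $Z\subset Z'$ or $P\to Q$ is a weak homotopy equivalence. See \cite[Section~2.4 and Proposition~4.2.11]{Hovey}; these statements only involve maps out of finite CW-complexes, so $k_\Delta$ does not affect them.

\smallskip
\noindent\textbf{(T3)} Let $M$ be obtained from a discrete set by attaching a transfinite sequence of disks along their boundaries. Then $M$ is Hausdorff, and a compact subset meets only finitely many open cells. Indeed, Tietze's theorem builds, cell by cell, a continuous real function with prescribed values on the discrete set and at finitely many points of each open cell. Such functions separate points, and one of them is unbounded on any given subset meeting infinitely many open cells.

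\begin{nota}
The increasing homeomorphisms of $[0,1]$ form a topological group for the uniform topology. Applying $k_\Delta$ gives a group object $\G$ of $\Top$. It is convex, hence contractible.
\end{nota}

\section{Multipointed $d$-spaces and flows}\label{objects}

\begin{defn}[\cite{mdtop}]
A \emph{multipointed $d$-space} $X$ consists of a space $|X|\in\Top$, a subset $X^0\subset|X|$ of \emph{states}, and a set of continuous maps $[0,1]\to|X|$ called \emph{execution paths}. These begin and end at states, and they are closed under $*_{1/2}$ and under precomposition with $\G$. A morphism is a continuous map preserving states and execution paths. The category is denoted by $\Md$.
\end{defn}

The execution paths from $\alpha$ to $\beta$ form a subspace $\Pt_{\alpha,\beta}X$ of $\TOP([0,1],|X|)$, on which $\G$ acts continuously. The sum of these spaces is $\Pt X$. Execution paths are closed under every $*_a$. Any set of paths between states \emph{generates} a set of execution paths, made of the reparametrizations of their finite concatenations.

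\begin{defn}[\cite{model3}]
A \emph{flow} $A$ consists of a set $A^0$ of states, spaces $\P_{\alpha,\beta}A\in\Top$ for $\alpha,\beta\in A^0$, and continuous associative compositions $*:\P_{\alpha,\beta}A\times\P_{\beta,\gamma}A\to\P_{\alpha,\gamma}A$. Thus it is a small semicategory enriched over $\Top$. With the enriched semifunctors, flows form the category $\Flow$. The sum of the path spaces is $\P A$.
\end{defn}

A set is regarded as a flow without paths, and as a discrete multipointed $d$-space without execution paths in which every point is a state. For $Z\in\Top$, the flow $\Glob(Z)$ has two states $0,1$, with $\P_{0,1}=Z$ and no other paths. The multipointed $d$-space $\Globt(Z)$ is the quotient of $\{0,1\}\sqcup(Z\times[0,1])$ by $(z,0)\sim0$ and $(z,1)\sim1$. Its states are $0,1$, and its execution paths are generated by the paths $t\mapsto(z,t)$.

\begin{nota}
The letter $\K$ stands for either $\Md$ or $\Flow$. In statements about $\K$, the superscript $top$ is omitted.
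\end{nota}

By the definitions and cartesian closedness, there is a natural bijection
\begin{equation}\label{globe}
\K(\Glob(Z),X)\cong\bigsqcup_{\alpha,\beta\in X^0}\Top(Z,\P_{\alpha,\beta}X).
\end{equation}

\begin{prop}\label{colimits}
The category $\K$ is complete and cocomplete, and every state of a colimit comes from a state of the diagram. The underlying space functor on $\Md$ preserves colimits. So does the functor forgetting the topology, from flows to semicategories.
\end{prop}

\begin{proof}
For a limit in $\Md$, take the limit of the spaces, with the points and paths all of whose projections are states and execution paths. For a colimit, take the colimit of the spaces, the images of the states, and the execution paths generated by the images of the execution paths.

Limits of flows are calculated on states and on path spaces. For a colimit, let $B$ be the colimit of the underlying semicategories. Consider all semifunctors from $B$ to flows whose composites with the cocone are continuous, and give each $\P_{\alpha,\beta}B$ the initial structure in $\Top$ for this family. The composition of $B$ and the cocone are then continuous, and the universal property holds by construction.
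\end{proof}

\begin{prop}\label{presentable}
The category $\K$ is locally presentable.
\end{prop}

\begin{proof}
A cocomplete category is locally $\lambda$-presentable if it has a strong generator of $\lambda$-presentable objects \cite[Theorem~1.20]{AR}. So it suffices to find a set of corepresentable functors which preserve $\lambda$-filtered colimits and which are jointly faithful and jointly conservative. Choose a regular cardinal $\lambda$ such that all simplices are $\lambda$-presentable in $\Top$.

For flows, take $A\mapsto A^0$ and $A\mapsto\Top(\Delta^n,\P A)$, corepresented by $\{0\}$ and $\Glob(\Delta^n)$. Finite products commute with filtered colimits in the cartesian closed category $\Top$. Hence filtered colimits of flows are calculated on $A^0$ and $\P A$, and these functors preserve the $\lambda$-filtered ones.

For multipointed $d$-spaces, take the sets $\Top(\Delta^n,|X|)$, $X^0$ and $\Pt X$. They are corepresented by $\Delta^n$ without states, by $\{0\}$ and by $\Globt(\Delta^0)$. The functors $\Top(\Delta^n,|-|)$ preserve $\lambda$-filtered colimits. The other two are subfunctors of these, for $n=0$ and $n=1$, so their comparison maps are injective. They are surjective by the description of colimits above, since finitely many paths which are composable in a filtered colimit are composable at some stage.

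In both cases the functors are jointly faithful. They are jointly conservative because a $\Delta$-generated topology is determined by the maps from simplices.
\end{proof}

We finally recall mapping spaces. For multipointed $d$-spaces $X$ and $Y$, the space $\MD(X,Y)$ is the set of morphisms, as a subspace of the product of $\TOP(|X|,|Y|)$ with the discrete set of maps $X^0\to Y^0$. An \emph{S-homotopy} is a path in this space.

Let $U$ be a connected space. The multipointed $d$-space $Y^U$ has underlying space $\TOP(U,|Y|)$. Its states are the constant maps at states of $Y$. Its execution paths are the paths between states whose evaluation at every $u\in U$ is an execution path. Thus
\begin{equation}\label{cotensor}
(Y^U)^0=Y^0,\qquad \P_{\alpha,\beta}(Y^U)=\TOP(U,\P_{\alpha,\beta}Y).
\end{equation}
For a flow $Y$ we take \eqref{cotensor}, with pointwise composition, as the definition of $Y^U$. The multipointed $d$-space $U\boxtimes X$ is obtained from $U\times|X|$ by collapsing each $U\times\{\alpha\}$, $\alpha\in X^0$, to a state. Its execution paths are generated by the paths $t\mapsto(u,\gamma(t))$ with $u\in U$ and $\gamma\in\Pt X$. For an arbitrary $U\in\Top$, define $Y^U$ as the product, and $U\boxtimes X$ as the sum, over the components of $U$.

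\begin{prop}\label{tensor}
There are natural homeomorphisms
\[
\MD(U\boxtimes X,Y)\cong\TOP(U,\MD(X,Y))\cong\MD(X,Y^U).
\]
\end{prop}

\begin{proof}
A map from $\Delta^n$ to any of the three spaces amounts to a continuous map $h:\Delta^n\times U\times|X|\to|Y|$ such that each $h(v,u,-)$ is a morphism whose restriction to $X^0$ depends only on the component of $u$.
\end{proof}

\section{The model structures}\label{structure}

Consider the maps of sets $C:\varnothing\to\{0\}$ and $R:\{0,1\}\to\{0\}$, and the following sets of maps of $\K$:
\begin{gather*}
I=\{\Glob(\Sp^{n-1})\to\Glob(\DD^n)\mid n\geq0\},\qquad I_+=I\cup\{C,R\},\\
J=\{\Glob(\DD^n\times\{0\})\to\Glob(\DD^n\times[0,1])\mid n\geq0\}.
\end{gather*}

\begin{defn}
An object $X$ of $\K$ is \emph{globular} if $X^0\to X$ is in $\cell(I)$. A \emph{globular complex} is a globular multipointed $d$-space.

A map $f:X\to Y$ has a property \emph{on path spaces} if all the maps $\P_{\alpha,\beta}X\to\P_{f(\alpha),f(\beta)}Y$ have it. It is a \emph{weak S-homotopy equivalence} if it is bijective on states and a weak homotopy equivalence on path spaces. These maps form the class $\W$.
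\end{defn}

\begin{thm}\label{model}
The category $\K$ has a unique model structure with weak equivalences $\W$, generating cofibrations $I_+$ and generating trivial cofibrations $J$. It is combinatorial, and the following hold.
\begin{enumerate}
\item The cellular objects are the globular ones.
\item The fibrations are the maps which are Serre fibrations on path spaces. The trivial fibrations are the maps which are bijective on states\footnote{This condition is left out of the statement of \cite[Theorem~6.5]{mdtop} but appears in its proof. The map $C$ shows that it is needed.} and trivial Serre fibrations on path spaces.
\item All objects are fibrant, and the model structure is right proper.
\end{enumerate}
For $\K=\Md$, moreover:
\begin{enumerate}\setcounter{enumi}{3}
\item The model structure is simplicial, with mapping spaces $\Sing\MD(X,Y)$.
\item Two cofibrant objects are weakly equivalent if and only if they are S-homotopy equivalent.
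\end{enumerate}
\end{thm}

\begin{proof}
The class $\W$ is closed under retracts and has the two-out-of-three property. All objects are small by Proposition~\ref{presentable}. By the recognition theorem \cite[Theorem~2.1.19]{Hovey}, the model structure exists once we know that
\[
\inj(I_+)=\W\cap\inj(J)\qquad\text{and}\qquad\cell(J)\subset\W\cap\cof(I_+).
\]
Lifting against $C$ and $R$ means surjectivity and injectivity on states. So by \eqref{globe} and (T2), $\inj(J)$ and $\inj(I_+)$ are the two classes described in (2). This gives the equality, and hence $\cell(J)\subset\cof(I_+)$.

Let $f:X\to Y$ be in $\cell(J)$. The map from $X$ to the terminal object is in $\inj(J)$, so there is $r:Y\to X$ with $rf=\id_X$. By \eqref{cotensor} and (T2), the diagonal factors as a map $c:Y\to Y^{[0,1]}$ of $\W$ followed by a map $(ev_0,ev_1)$ of $\inj(J)$. Choose a lift in the square
\[
\xymatrix@C=4em{
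X\ar[r]^-{cf}\ar[d]_-{f} & Y^{[0,1]}\ar[d]^-{(ev_0,ev_1)}\\
Y\ar[r]_-{(fr,\id_Y)}\ar@{-->}[ru] & Y\times Y.}
\]
Since $ev_0$ and $ev_1$ agree on states, $fr$ is the identity on states. On each path space, the lift is a homotopy from $fr$ to the identity. Hence $f\in\W$. This proves the existence of the model structure, which is determined by $\W$ and $I_+$. It also proves (2) and (3), a model category with only fibrant objects being right proper \cite[Corollary~13.1.3]{Hirschhorn}.

(1) Sets are cellular, so globular objects are cellular. Conversely, let $X=\varinjlim X_\mu$ be a presentation by cells of $I_+$, with $X_0=\varnothing$. Put $X'_\mu=X_\mu\sqcup_{X_\mu^0}X^0$. Every state of a colimit comes from the diagram, so comparing universal properties shows two things. The $X'_\mu$ form a transfinite sequence from $X^0$ to $X$. And if $X_\mu\to X_{\mu+1}$ is a pushout of $i:B\to D$, then $X'_\mu\to X'_{\mu+1}$ is a pushout of $B\sqcup_{B^0}D^0\to D$. The latter map is an isomorphism for $i\in\{C,R\}$, and is $i$ for $i\in I$. Thus $X$ is globular.

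(4) By Proposition~\ref{tensor}, the simplicial enrichment has tensors and cotensors, given by $U\boxtimes X$ and $Y^U$ with $U$ the realization of a simplicial set. The remaining axiom can be checked on generators \cite[Corollary~4.2.5]{Hovey}. So let $i:B\to D$ be in $I_+\cup J$ and let $p:X\to Y$ be a fibration. We need
\[
\MD(D,X)\longrightarrow\MD(B,X)\times_{\MD(B,Y)}\MD(D,Y)
\]
to be a Serre fibration, trivial if $i\in J$ or $p\in\W$. For $C$ and $R$, this is the map of discrete spaces $X^0\to Y^0$ or $X^0\to X^0\times_{Y^0}X^0$, which is bijective if $p\in\W$. For the other generators, \eqref{globe}, \eqref{cotensor} and Proposition~\ref{tensor} give $\MD(\Globt(Z),X)\cong\bigsqcup_{\alpha,\beta}\TOP(Z,\Pt_{\alpha,\beta}X)$. The map is then a sum over $X^0\times X^0$ of maps covered by (T2).

(5) By Proposition~\ref{tensor}, an S-homotopy is a right homotopy for the path object $Y^{[0,1]}$. The assertion is therefore Whitehead's theorem for model categories \cite[Corollary~1.2.6 and Theorem~1.2.10]{Hovey}.
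\end{proof}

\section{Timed flows and their realization}\label{timed}

\begin{defn}
Let $\Lambda$ be the flow with one state, path space $\Rp$ and composition $+$. A \emph{timed flow} is an object of $\Flow/\Lambda$. In other words, it is a flow $A$ with a continuous \emph{length function} $\ell:\P A\to\Rp$ such that $\ell(p*q)=\ell(p)+\ell(q)$. It is \emph{globular} if its underlying flow is.
\end{defn}

Like any slice of a model category, $\Flow/\Lambda$ is a model category whose colimits, cofibrations, fibrations and weak equivalences are those of the underlying flows \cite[Theorem~7.6.5]{Hirschhorn}.

\begin{defn}
For a multipointed $d$-space $X$, the timed flow $TX$ has states $X^0$ and
\[
\P_{\alpha,\beta}TX=\Rp\times\Pt_{\alpha,\beta}X,\qquad
(a,\gamma)*(b,\delta)=\bigl(a+b,\ \gamma*_{a/(a+b)}\delta\bigr),\qquad \ell(a,\gamma)=a.
\]
\end{defn}

If $(a,\gamma)$ is read as the path $t\mapsto\gamma(t/a)$ on $[0,a]$, this is the Moore composition, so it is associative. Its continuity is checked on simplices by the pasting lemma. Since $T$ multiplies each path space by the contractible space $\Rp$, it preserves fibrations, and it preserves and reflects weak equivalences.

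\begin{defn}
The \emph{realization} $LA$ of a timed flow $A$ is the following multipointed $d$-space. The space $|LA|$ is a quotient of $A^0\sqcup(\P A\times[0,1])$, in which the class of $(p,t)$ is written $\ov p(t)$. The relations are $\ov p(0)=\alpha$ and $\ov p(1)=\beta$ for $p\in\P_{\alpha,\beta}A$, and
\begin{equation}\label{relation}
\ov{p*q}=\ov p*_{\ell(p)/\ell(p*q)}\ov q
\end{equation}
for composable $p$ and $q$. The states are the images of the elements of $A^0$. The execution paths are generated by the paths $\ov p$.
\end{defn}

\begin{prop}\label{adjunction}
The functor $L$ is left adjoint to $T:\Md\to\Flow/\Lambda$, with unit $\eta(p)=(\ell(p),\ov p)$. If $A$ is a globular timed flow, then $LA$ is a globular complex with the same states and the same cells as $A$.
\end{prop}

\begin{proof}
A morphism $LA\to X$ is a map $f:A^0\to X^0$ together with continuous maps $f:\P_{\alpha,\beta}A\to\Pt_{f(\alpha),f(\beta)}X$ such that $f(p*q)=f(p)*_{\ell(p)/\ell(p*q)}f(q)$. This says exactly that $(\ell,f):A\to TX$ is a morphism of timed flows.

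The functor $L$ fixes sets. A globe has no composable paths, so $L\,\Glob(Z)=\Globt(Z)$, naturally in $Z$ and for any length function. If $A$ is globular, pull its length function back to all the stages and cells of a presentation of $A^0\to A$. This gives a presentation in $\Flow/\Lambda$, whose colimits are preserved by $L$.
\end{proof}

\section{Execution paths of a realization}\label{paths}

In this section $A$ is a globular timed flow with a fixed presentation. Each cell $c$ has a continuous characteristic map $\chi_c:\DD^{n_c}\to\P_{\alpha_c,\beta_c}A$. The \emph{letters} of $c$ are the paths $\chi_c(z)$ with $z\in\DD^{n_c}\setminus\Sp^{n_c-1}$. Proposition~\ref{colimits} gives the following two descriptions.

Once the topology is forgotten, attaching $c$ freely adjoins one arrow for each such $z$. So \emph{every path of $A$ is uniquely a product $e_1*\dots*e_k$ of letters, with $k\geq1$.}

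The pair $(|\Globt(\DD^n)|,|\Globt(\Sp^{n-1})|)$ is homeomorphic to $(\DD^{n+1},\Sp^n)$. By Proposition~\ref{adjunction}, the space $|LA|$ is thus obtained from $A^0$ by attaching one disk for each cell $c$, and (T3) applies to it. The open cell corresponding to $c$ consists of the points $\ov e(t)$, where $e$ is a letter of $c$ and $0<t<1$. Moreover \emph{every point of $|LA|\setminus A^0$ is of the form $\ov e(t)$ for a unique letter $e$ and a unique $t\in\,]0,1[$.}

\begin{prop}\label{bijection}
The map
\[
\Phi:\P_{\alpha,\beta}A\times\G\longrightarrow\Pt_{\alpha,\beta}LA,\qquad(p,\phi)\longmapsto\ov p\circ\phi
\]
is a continuous bijection. No execution path of $LA$ is constant on an interval of positive length.
\end{prop}

\begin{proof}
The map $p\mapsto\ov p$ and the action of $\G$ are continuous, so $\Phi$ is continuous. By \eqref{relation}, a concatenation of generating paths is a reparametrization of a generating path, so $\Phi$ is onto.

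Let $\gamma=\ov p\circ\phi$, where $p=e_1*\dots*e_k$ is a product of letters. By \eqref{relation}, there are $0=s_0<\dots<s_k=1$, depending only on $p$, such that $\ov p$ runs affinely through $\ov{e_i}$ on $[s_{i-1},s_i]$. Hence $\gamma$ is at a state exactly at the times $t_i=\phi^{-1}(s_i)$, and it maps $]t_{i-1},t_i[$ bijectively onto $\ov{e_i}(]0,1[)$. This proves the last assertion. It also shows that $\gamma$ determines $k$, the $t_i$ and the $e_i$, and therefore $p$. Finally $\gamma$ determines $\phi$, because $\phi$ maps $]t_{i-1},t_i[$ onto $]s_{i-1},s_i[$, where $\ov p$ is injective.
\end{proof}

\begin{thm}\label{product}
The map $\Phi$ is a homeomorphism.
\end{thm}

\begin{proof}
Let $\sigma:\Delta^d\to\Pt_{\alpha,\beta}LA$ be continuous. We must show that both components of $\Phi^{-1}\sigma$ are continuous. Let $x_n\to x$ in $\Delta^d$, and write
\[
\gamma_n=\sigma(x_n)=\ov{p_n}\circ\phi_n,\qquad\gamma=\sigma(x)=\ov p\circ\phi .
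\]
Since $\Delta^d$ is metrizable and the sequence is arbitrary, it suffices to find a subsequence along which $p_n\to p$ and $\phi_n\to\phi$ uniformly. We pass to subsequences without changing notation. The adjoint map $\Delta^d\times[0,1]\to|LA|$ of $\sigma$ is continuous, so $\gamma_n(t_n)\to\gamma(t)$ whenever $t_n\to t$. Limits in $|LA|$ are unique by (T3).

The following observation says that the $\gamma_n$ cannot cover a definite piece of path in vanishing time.

\smallskip
\noindent$(\ast)$ \emph{There is no subsequence along which $\ov{q_n}([u,v])\subset\gamma_n(K_n)$, where $u<v$ are fixed, $q_n$ converges in $\P A$, and the $K_n\subset[0,1]$ are intervals whose lengths tend to $0$.}
\smallskip

Suppose otherwise, with $q_n\to q$. We may assume that the endpoints of $K_n$ converge to a point $t$. For $w\in[u,v]$, write $\ov{q_n}(w)=\gamma_n(t_n)$ with $t_n\in K_n$. In the limit, $\ov q(w)=\gamma(t)$. So $\ov q$ is constant on $[u,v]$, contrary to Proposition~\ref{bijection}. This proves $(\ast)$, which we now use twice.

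\smallskip
\emph{A subsequence of $(p_n)$ converges.} The image of $\Delta^d\times[0,1]$ meets finitely many open cells by (T3). So the letters of all the $p_n$ belong to finitely many cells. Since disks are compact, any sequence of such letters has a subsequence converging in $\P A$. Let $k_n$ be the number of letters of $p_n$. One of these letters, say $q_n$, is traversed by $\gamma_n$ during an interval $K_n$ of length at most $1/k_n$. By $(\ast)$ with $[u,v]=[0,1]$, the sequence $(k_n)$ is bounded. We may therefore assume that the list $(c_1,\dots,c_k)$ of the cells of the letters of $p_n$ does not depend on $n$. Then all the $p_n$ lie in the image of the continuous map
\[
\DD^{n_{c_1}}\times\dots\times\DD^{n_{c_k}}\longrightarrow\P_{\alpha,\beta}A,\qquad
(z_1,\dots,z_k)\longmapsto\chi_{c_1}(z_1)*\dots*\chi_{c_k}(z_k).
\]
Its source is compact and metrizable, so we may assume that $p_n$ converges to some $p'$.

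\smallskip
\emph{The $\phi_n$ are equicontinuous.} If not, then along a subsequence there are intervals $K_n$ whose lengths tend to $0$, while the intervals $\phi_n(K_n)$ have length at least some fixed $\varepsilon>0$. Along a further subsequence, all the $\phi_n(K_n)$ contain one interval $[u,v]$ with $u<v$. Then $\ov{p_n}([u,v])\subset\gamma_n(K_n)$, which contradicts $(\ast)$.

\smallskip
By the Arzel\`a--Ascoli theorem, we may now assume that $\phi_n$ converges uniformly to a map $\phi'$. This map is continuous and non-decreasing, and it fixes $0$ and $1$. Passing to the limit in $\gamma_n(t)=\ov{p_n}(\phi_n(t))$ gives $\gamma=\ov{p'}\circ\phi'$. Since $\gamma$ is constant on no interval of positive length, $\phi'$ is strictly increasing, so $\phi'\in\G$. The injectivity of $\Phi$ gives $(p',\phi')=(p,\phi)$.
\end{proof}

\section{The comparison with flows}\label{comparison}

For a multipointed $d$-space $X$, the flow $\cat_\Delta(X)$ has states $X^0$ and path spaces the quotients $\Pt_{\alpha,\beta}X/\G$. Its composition is induced by any $*_a$. It is continuous because a product of two quotient maps is a quotient map in the cartesian closed category $\Top$. Let $\omega:\Flow/\Lambda\to\Flow$ be the forgetful functor. There is a natural map of flows
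\[
\pi_X:\omega TX\longrightarrow\cat_\Delta(X),\qquad(a,\gamma)\longmapsto[\gamma].
\]

\begin{cor}\label{unit}
Let $A$ be a globular timed flow. Then $\eta:A\to TLA$ and $\pi_{LA}$ are weak equivalences. Their composite is an isomorphism $\omega A\cong\cat_\Delta(LA)$, and the path spaces of this flow are Hausdorff.
\end{cor}

\begin{proof}
Both maps are the identity on states. The homeomorphism $\Phi$ is $\G$-equivariant. So it identifies the two maps, on path spaces, with
\[
\P_{\alpha,\beta}A\longrightarrow\Rp\times\P_{\alpha,\beta}A\times\G\longrightarrow\P_{\alpha,\beta}A,
\]
where the first is $p\mapsto(\ell(p),p,\id)$ and the second is the projection. The spaces $\Rp$ and $\G$ are contractible, whence the assertions about $\eta$ and $\pi_{LA}$. Since $\Phi$ is injective, the continuous maps $p\mapsto\ov p(t)$ to the Hausdorff space $|LA|$ separate the points of $\P_{\alpha,\beta}A$.
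\end{proof}

\begin{thm}\label{zigzag}
The functors $\omega:\Flow/\Lambda\to\Flow$ and $L:\Flow/\Lambda\to\Md$ are left Quillen equivalences. The functor $\omega T$ preserves weak equivalences and induces an equivalence $\Ho(\Md)\simeq\Ho(\Flow)$.
\end{thm}

\begin{proof}
The functor $\omega$ preserves cofibrations and weak equivalences, and its right adjoint is $B\mapsto\Lambda\times B$. The projection $\Lambda\times B\to B$ is a weak equivalence. So a map $\omega A\to B$ is a weak equivalence if and only if its adjoint is one, and $\omega$ is a Quillen equivalence.

The functor $T$ is right Quillen, as it preserves fibrations and weak equivalences. Let $A$ be a cofibrant timed flow. The flow $(\omega A)^{cof}$ is globular by Theorem~\ref{model}. Give it the length function pulled back from $A$; then $A$ is a retract of it. By Corollary~\ref{unit}, the unit $\eta:A\to TLA$ is therefore a weak equivalence. Since $T$ preserves and reflects weak equivalences, a map $g:LA\to X$ is a weak equivalence if and only if its adjoint $Tg\circ\eta$ is one. So $L$ is a Quillen equivalence.

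Finally, $\omega$ and $T$ preserve all weak equivalences, so they compute their derived functors.
\end{proof}

It remains to replace $\omega T$ by the functor used in \cite{mdtop}.

\begin{prop}\label{cofibrant}
Let $X$ be a cofibrant multipointed $d$-space. Then $\pi_X$ is a weak equivalence, and $\cat_\Delta(X)$ is a cofibrant flow with Hausdorff path spaces.
\end{prop}

\begin{proof}
These properties pass to retracts. By Corollary~\ref{unit}, it suffices to find a globular timed flow $A$ and a trivial fibration $g:LA\to X$.

Let $A=(\omega TX)^{cof}$, and write the trivial fibration $A\to\omega TX$ as $(\ell,f)$. Use $\ell$ as the length function of $A$, and let $g$ be the adjoint of $(\ell,f):A\to TX$. The map $g$ is bijective on states. By Theorem~\ref{product}, it is given on path spaces by $(p,\phi)\mapsto f(p)\circ\phi$. This is the composite
\[
\P_{\alpha,\beta}A\times\G\xrightarrow{\ f\times\id\ }\Pt_{\alpha,\beta}X\times\G
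\xrightarrow{\ (\gamma,\phi)\mapsto(\gamma\circ\phi,\phi)\ }\Pt_{\alpha,\beta}X\times\G
\longrightarrow\Pt_{\alpha,\beta}X .
\]
The map $f$ is a trivial Serre fibration, being $(\ell,f)$ followed by a projection with fibre $\Rp$. The middle map is a homeomorphism because $\G$ is a group object. The last map is a projection with contractible fibre. Hence $g$ is a trivial fibration.
\end{proof}

The theorem of \cite{mdtop} is stated for the category $\Flow(\CG)$ of flows enriched over weak Hausdorff $k$-spaces, with weak S-homotopy equivalences defined as above. The functor $\cat:\Md\to\Flow(\CG)$ is $\cat_\Delta$ followed by weak Hausdorffization. By (T1), a flow with Hausdorff path spaces is already an object of $\Flow(\CG)$, and this last step leaves it unchanged.

\begin{thm}\label{equivalence}
The functors $X\mapsto\cat_\Delta(X^{cof})$ and $X\mapsto\cat(X^{cof})$ preserve weak S-homotopy equivalences. They induce equivalences of categories
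\[
\Ho(\Md)\simeq\Ho(\Flow)\qquad\text{and}\qquad\Ho(\Md)\simeq\Ho(\Flow(\CG)).
\]
\end{thm}

\begin{proof}
By Proposition~\ref{cofibrant}, there are natural weak equivalences
\[
\cat_\Delta(X^{cof})\longleftarrow\omega T(X^{cof})\longrightarrow\omega TX .
\]
So the assertions about $\cat_\Delta$ follow from Theorem~\ref{zigzag}.

Applying $k_\Delta$ to path spaces gives a functor $k_\Delta:\Flow(\CG)\to\Flow$ which preserves and reflects weak equivalences. The path spaces of $\cat_\Delta(X^{cof})$ are Hausdorff, so $k_\Delta\cat(X^{cof})=\cat_\Delta(X^{cof})$. It is therefore enough to show that $k_\Delta$ induces an equivalence of homotopy categories.

The functor $\Gamma=|\Sing(-)|:\Top\to\CG$ preserves finite products \cite[Lemma~3.1.8]{Hovey} and weak homotopy equivalences. Applied to path spaces, it gives a functor $\Gamma:\Flow\to\Flow(\CG)$ preserving weak equivalences. The natural weak homotopy equivalence $|\Sing Z|\to Z$ gives natural weak equivalences $k_\Delta\Gamma A\to A$ and $\Gamma k_\Delta B\to B$. Thus $\Gamma$ and $k_\Delta$ induce mutually inverse equivalences.
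\end{proof}

The proof also provides an explicit inverse: up to weak equivalence, a flow $B$ corresponds to the globular complex $L\bigl((\Lambda\times B)^{cof}\bigr)$.

\end{document}
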